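\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\T}{\mathcal T}
\newcommand{\Zg}{\mathbf{Zg}}
\newcommand{\Fim}{\mathbf{Fim}}
\newcommand{\Col}{\mathbf{Col}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Prof}{\mathbf{Prof}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rf}{{\blacktriangleright}}
\newcommand{\co}{{\vartriangleleft}}

\title{Completeness for Deflational Layered Theories\\ with Arbitrary Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

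\begin{document}
\maketitle

\begin{abstract}
{\em Deflational layered theories} give a syntax for diagrams of monoidal categories in which functor boundaries run in both directions. Lobski's completeness theorem for them rests on the construction of a free model. We show that, after a necessary adjustment of the definition of a model, this construction works for equations within the layers, but that free models do not exist in general. We then prove completeness for arbitrary equations, 2-cells and 2-equations, using a family of term models in place of a single one. This amounts to an infinitary proof rule, and we determine when it can be avoided. For equations of {\em tame} shape, which include cowindows, combs and all tube diagrams of genus zero, one finitary rule derives every valid linear equation. Over a single layer this is optimal: for {\em every} other shape, validity is not compact and is $\Pi^0_2$-complete, so that no effective calculus is sound and complete. The restriction to linear conclusions is likewise shown to be necessary.
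\end{abstract}

\section{Introduction}\label{sec:intro}

We study which {\em equations} follow from the axioms of a {\em deflational layered theory}, and how they can be derived.

Such a theory, introduced by Lobski~\cite{lobski} and developed with Zanasi~\cite{lz1,lz2}, describes several monoidal categories, the {\em layers}, together with monoidal functors between them. Its terms are string diagrams drawn inside tubes. A tube may cross a functor boundary in either direction, and tubes may merge, split, be copied or be discarded. Erasing the strings leaves the {\em shape} of a term. A term confined to one straight tube is {\em internal}, and a term that involves no copying or discarding, in either direction, is {\em linear}.

The models are {\em deflations}. In a deflation, the terms of a given shape denote elements of a coend, so that two terms are equal when a finite sequence of {\em slides} along the tubes leads from one to the other. An axiom between non-internal terms therefore asserts that such a sequence exists, without naming it or bounding its length. All of our results stem from this observation.

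\subsection{Completeness for layered theories}

The main theorem of~\cite[Section~9.2]{lobski}, also presented in~\cite{lz2}, states that the term model of any deflational theory is a free model. Soundness and completeness follow at once. There are, however, two obstructions to the statement in the thesis.

The first concerns the definitions. Requiring a deflation to be strictly monoidal forces every layer to be connected and to have no non-trivial scalars, and the theorem then fails for a theory with one colour and no equations (Remark~\ref{rem:strict}). We remove this obstruction by imposing the monoidal structure on the underlying opfibration only. Free models then exist whenever the 1-equations are internal (Proposition~\ref{prop:free}).

The second obstruction is inherent in the semantics: a single non-internal equation may rule out a free model (Example~\ref{ex:nofree}). Completeness beyond internal equations thus needs a different argument. We prove the following, and summarise it in Table~\ref{tab:summary}.

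\begin{enumerate}
\item Every deflational theory has an explicit family of term models in which precisely the valid equations between types, terms and 2-terms hold simultaneously (Theorem~\ref{thm:general}).
\item Suppose the axioms have {\em tame} shapes, a combinatorial condition which for a linear tube diagram says that it is a forest. Then a finitary rule derives all valid linear equations, and one model refutes all the others (Theorem~\ref{thm:tame}).
\item Over one layer, both conclusions fail for every shape that is not tame. A single axiom of such a shape, along with internal ones, makes validity of internal equations $\Pi^0_2$-complete (Theorem~\ref{thm:dichotomy}).
\item Validity of non-linear equations is $\Pi^0_2$-complete already for tame theories (Proposition~\ref{prop:nonlinear}).
\end{enumerate}
In particular, the natural hope of extending the calculus of~\cite{lobski} to an effective one that is complete for all theories cannot be realised.

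\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ c c | c c }
1-equations of the theory & conclusions & completeness & result \\ \hline\hline
internal & all & free model & \ref{prop:free} \\ \hline
arbitrary & all & infinitary rule & \ref{thm:general} \\ \hline
tame & linear & finitary rule & \ref{thm:tame} \\ \hline
internal, and one of wild shape & internal & no effective calculus & \ref{thm:dichotomy} \\ \hline
tame & non-linear & no effective calculus & \ref{prop:nonlinear}
\end{tabular}
\caption{Classes of theories and the completeness theorems they admit.\label{tab:summary}}
\end{table}

\subsection{A motivating example: The bubble}

Split a tube in two and merge the halves again. A term of this shape consists of morphisms $I\to X\otimes Y$ and $X\otimes Y\to I$. In finite-dimensional vector spaces, contracting along $Y$ turns it into an endomorphism of $X$. A slide either leaves this endomorphism unchanged or replaces a product $R;S$ with $S;R$. Hence, if the term equals the one made of zero maps, the endomorphism is nilpotent. The index of nilpotency is bounded in terms of the number of slides, which the equation does not record. We shall turn this kind of information, that {\em some} power vanishes, into $\Pi^0_2$-hardness. When the tubes form a forest there is nothing to iterate, and this is why a finitary rule suffices.

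\subsection{Structure and summary of contributions}

\begin{itemize}
\item Section~\ref{sec:prelim} recalls deflations from~\cite{lobski} and explains our change to the definition.
\item Section~\ref{sec:theories} defines theories and models. The free models of internal theories adapt the construction of~\cite{lobski}. The resolutions and Theorem~\ref{thm:general} are new.
\item Section~\ref{sec:tame} introduces tame shapes and proves finitary completeness. Section~\ref{sec:wild} proves that this result is sharp. To our knowledge, the theorems in both are new.
\item Section~\ref{sec:discussion} discusses related work and the questions left open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation, conventions and terminology}

Composition is written diagrammatically as $f;g$, and horizontal composition of 2-cells as $*$. Monoidal categories and functors are strict, and $I$ denotes the unit. A {\em scalar} is an endomorphism of $I$.

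We fix a small category $\cat X$ whose objects are the {\em layers}. The case of a free category on a graph corresponds to the layered signatures of~\cite{lobski}. By ``one layer'' we mean that $\cat X$ is terminal.

Let $\cat B=\Fim(\cat X)$ be the free category with indexed monoids on $\cat X$. Concretely, its objects are finite lists of layers. A morphism $(\omega_1,\dots,\omega_n)\to(\tau_1,\dots,\tau_k)$ is a $k$-tuple of words, the $j$th of which has letters $f(x_i)$ with $f\in\cat X(\omega_i,\tau_j)$. Composition is substitution. For example, we have the multiplication $m=(x_1x_2)$, the diagonal $(x_1,x_1)$ and the discarding map ${!}=()$. A morphism is {\em linear} if each $x_i$ occurs in it exactly once.

An {\em opindexed monoidal category} is a functor $D$ from $\cat X$ to monoidal categories, or equivalently a functor $D:\cat B\to\Cat$ that preserves finite products. We write $f(a)$ and $f(u)$ for the action of $Df$ on objects and morphisms. Morphisms of opindexed monoidal categories are natural transformations.

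\subsection{Deflations}

The following notions are from~\cite[Section~8.3]{lobski}. The {\em zigzag 2-category} $\Zg(\cat B)$ is obtained by adding to each $f:x\to y$ in $\cat B$ a 1-cell $\bar f:y\to x$, with $\overline{\id}=\id$ and $\overline{f;g}=\bar g;\bar f$. Its 2-cells are generated by $\eta_f:\id\to f;\bar f$ and $\varepsilon_f:\bar f;f\to\id$. They are subject to the two triangle equations and the {\em coherence equations}: $\eta_{\id}$ and $\varepsilon_{\id}$ are identities, and
\[
\eta_{f;g}=\eta_f;(f*\eta_g*\bar f),\qquad \varepsilon_{f;g}=(\bar g*\varepsilon_f*g);\varepsilon_g .
\]
We call the 1-cells of $\Zg(\cat B)$ {\em shapes}.

\begin{definition}[Split deflation]
A {\em split deflation} is a strict 2-category $\cat Y$ equipped with:
\begin{itemize}
\item a functor $p:\cat Y\to\Zg(\cat B)$ of underlying categories which is a {\em factorisation lifting}, meaning that composition induces bijections
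\[
\int^{b}\cat Y_z(a,b)\times\cat Y_w(b,c)\cong\cat Y_{z;w}(a,c),
\]
where $\cat Y_z$ denotes the 1-cells above $z$ and $b$ ranges over the intermediate fibre;
\item for every 1-cell $F$ and every $\alpha:pF\to w$, a 2-cell $\varphi(F,\alpha)$ from $F$ to some 1-cell above $w$, such that $\varphi$ preserves identities and both compositions;
\item for every $f:x\to y$ in $\cat B$ and $a$ above $x$, 1-cells $\rf^a_f:a\to f(a)$ above $f$ and $\co^a_f:f(a)\to a$ above $\bar f$, functorial in $f$, such that $\varphi(\id_a,\eta_f)$ has codomain $\rf^a_f;\co^a_f$ and $\varphi(\co^a_f;\rf^a_f,\varepsilon_f)$ has codomain $\id_{f(a)}$.
\end{itemize}
\end{definition}

We use the lemma on unique liftings from~\cite[Section~8.3]{lobski}: every 1-cell out of $a$ above $f$ equals $\rf^a_f;u$ for a unique $u$ in the fibre, and dually for $\bar f$. Thus each $u:a\to a'$ in a fibre determines $u_1,u_2$ with $u;\rf^{a'}_f=\rf^a_f;u_1$ and $\co^a_f;u=u_2;\co^{a'}_f$. Both are the codomain of $\varphi(\co^a_f;u;\rf^{a'}_f,\varepsilon_f)$, so they coincide. Writing $f(u)$ for the common value, we obtain a functor $D:\cat B\to\Cat$ and the {\em sliding equations}
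\begin{equation}\label{eq:sliding}
u;\rf^{a'}_f=\rf^a_f;f(u),\qquad \co^a_f;u=f(u);\co^{a'}_f .
\end{equation}

\begin{definition}[Im-deflation]
A split deflation {\em has indexed monoids}, or is an {\em im-deflation}, if $D$ preserves finite products, so that it is an opindexed monoidal category.
\end{definition}

\begin{remark}\label{rem:strict}
The models in~\cite{lobski} are split {\em monoidal} deflations, in which $\cat Y$ itself is a strict monoidal 2-category. This requirement is too strong. The fibre above the empty list is the terminal category on the monoidal unit of $\cat Y$. Let $F$ and $G$ be endomorphisms of the unit with the same shape. By the Eckmann--Hilton argument $F;G=G;F$, and factorisation lifting gives $F=G$. In particular, all the 1-cells
\[
[A]:=\co^A_{!};\rf^A_{!}
\]
for objects $A$ of one layer coincide, which means that the layer is connected. Using the unit of the monoid in place of $!$, one finds that each layer has only one scalar. This excludes, for instance, vector spaces.

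It also excludes the term model of~\cite{lobski} on one colour $A$, where $[A]\neq[I]$. To see this, interpret each occurrence of $A$ as $\mathbb Q^2$ and the (co)monoid terms as identities. Interpret the diagonal and its counit as copying and deleting the standard basis, and their duals as the transposes. The structural 1-equations hold, while $[A]$ and $[I]$ evaluate to $2$ and $1$.

We therefore work with im-deflations. Terms may still be placed side by side, since $\cat B$ has products, but the two orders in which a forward and a backward boundary can be crossed give distinct shapes with canonically isomorphic coends.
\end{remark}

\section{Deflational theories and their models}\label{sec:theories}

Here we describe the 1-cells of a deflation combinatorially, construct free models where the equations are internal, and prove completeness in general.

\subsection{Collages and chains}

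\begin{definition}[Collage]
Let $D$ be an opindexed monoidal category. The 2-category $\Col(D)$ has as objects those of the categories $D(x)$ for $x\in\cat B$. Its 1-cells are generated by the morphisms of these categories and by symbols $\rf^a_f$ and $\co^a_f$, subject to composition in each $D(x)$, functoriality in $f$ and~\eqref{eq:sliding}. Its 2-cells are generated by $\eta^a_f:\id_a\to\rf^a_f;\co^a_f$ and $\varepsilon^a_f:\co^a_f;\rf^a_f\to\id_{f(a)}$. They are subject to the triangle and coherence equations at each object and, for $u:a\to a'$ in a fibre, to
\begin{equation}\label{eq:sliding2}
u*\eta^{a'}_f=\eta^a_f*u,\qquad f(u)*\varepsilon^{a'}_f=\varepsilon^a_f*f(u).
\end{equation}
\end{definition}
Each 1-cell of $\Col(D)$ has an evident shape.

\begin{definition}[Layout]
A {\em layout} of a shape $z$ is an expression $z=l_1;\bar r_1;\dots;l_n;\bar r_n$ with $n\geq1$, where $l_i:y_{i-1}\to w_i$ and $r_i:y_i\to w_i$ are in $\cat B$. The entries of the lists $y_1,\dots,y_{n-1}$ are its {\em inner variables}, and the entries of $w_1,\dots,w_n$ are its {\em vertices}. A vertex $v$ in $w_i$ has an input word $l_v$ and an output word $r_v$, which are components of $l_i$ and $r_i$. The occurrences of inner variables in these words are the {\em input ports} and {\em output ports} of $v$.

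A layout is {\em linear} if all $l_i$ and $r_i$ are. A shape is linear if it has a linear layout.
\end{definition}
In a linear layout, each inner variable has exactly one input port and one output port.

\begin{definition}[Chain]
Fix a layout and objects $a\in D(y_0)$ and $b\in D(y_n)$. A {\em chain} $\gamma$ from $a$ to $b$ consists of objects $a_i\in D(y_i)$, with $a_0=a$ and $a_n=b$, and morphisms $h_i:l_i(a_{i-1})\to r_i(a_i)$. In components, it gives an object $\gamma_x$ for each inner variable and a morphism $\gamma_v$ for each vertex. It {\em represents} the 1-cell $\rf_{l_1};h_1;\co_{r_1};\dots;\rf_{l_n};h_n;\co_{r_n}$.

A {\em morphism of chains} is a family $k_x:\gamma_x\to\gamma'_x$ such that
\begin{equation}\label{eq:chainmap}
\gamma_v;r_v(k)=l_v(k);\gamma'_v
\end{equation}
for every vertex $v$, where $k$ is taken to be the identity on $a$ and $b$. It is a {\em slide} across $x$ if all components other than $k_x$ are identities.
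\end{definition}
Every morphism of chains is a composite of slides: change the variables one at a time, starting with those in $y_{n-1}$.

\begin{lemma}\label{lma:chains}
Fix a layout of $z$. Every 1-cell of $\Col(D)$ with shape $z$ is represented by a chain. Two chains represent the same 1-cell if and only if they are connected by a zigzag of slides.
\end{lemma}
\begin{proof}
A composite of generators spells a word in the letters $f$ and $\bar f$. This word can be changed by any defining equation between the 1-cells of $\Zg(\cat B)$, in either direction, without changing the composite. For instance, $\rf_f;u;\rf_g=\rf_{f;g};g(u)$. So we may assume that the word is the layout. By~\eqref{eq:sliding}, all fibre morphisms can then be collected between some $\rf_{l_i}$ and $\co_{r_i}$, which gives a chain. The same equations show that slides preserve the represented 1-cell.

Conversely, $D$ extends to a pseudofunctor $\hat D:\Zg(\cat B)\to\Prof$ with $\hat D(f)(a,b)=\hom(f(a),b)$ and $\hat D(\bar f)(b,a)=\hom(b,f(a))$, see~\cite[Section~8.3]{lobski}. The elements of these profunctors form a category in which the defining 1-equations of $\Col(D)$ hold. The resulting functor sends the 1-cell represented by a chain to the class of the chain in $\hat D(z)(a,b)$. This iterated coend is the set of chains modulo slides.
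\end{proof}

\begin{proposition}\label{prop:collage}
The 2-category $\Col(D)$ is an im-deflation. If $\cat Y$ is an im-deflation with opindexed monoidal category $D'$, then each morphism $D\to D'$ extends uniquely to a 2-functor $\Col(D)\to\cat Y$ preserving shapes, $\rf$, $\co$ and $\varphi$. The extension of the identity of $D'$ is bijective on objects and 1-cells.
\end{proposition}
\begin{proof}
By Lemma~\ref{lma:chains}, the fibres of $\Col(D)$ are the categories $D(x)$, and concatenating layouts shows that the shape functor is a factorisation lifting. A 1-cell above $z;w$ factors as $F;G$ through some object $a$, and a 1-cell above $z;\bar f;f;w$ factors as $F;\co^a_f;\rf^a_f;G$. We lift $z*\eta_f*w$ to $F*\eta^a_f*G$ and $z*\varepsilon_f*w$ to $F*\varepsilon^a_f*G$. Two such factorisations are related by a zigzag of morphisms $a\to a'$, so the lifts are well defined by~\eqref{eq:sliding2}. Each instance of the interchange law, and each whiskered triangle or coherence equation, lifts to an instance of the same equation in $\Col(D)$. Hence $\varphi$ extends to all 2-cells, and it preserves identities and compositions by construction.

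The extension to $\cat Y$ is forced on the generators. The 1-equations hold by~\eqref{eq:sliding} and functoriality. The two sides of each 2-equation are sent to $\varphi(F,\alpha)$ for the same $F$ and $\alpha$. When $D=D'$, the extension is bijective above $f$ and $\bar f$ by uniqueness of liftings. It is then bijective above every shape by factorisation lifting and induction on length.
\end{proof}

\subsection{Theories and free models}

A {\em layered signature} $\mathcal L$ assigns colours and monoidal generators to each layer $\tau$. Arities and coarities are words in the letters $f(c)$, where $f:\omega\to\tau$ and $c$ is a colour of $\omega$. A {\em 0-equation} is a pair of such words. A signature with a set $E^0$ of 0-equations presents an opindexed monoidal category $C_0$. Its fibre at $\tau$ is presented by the formal images of the colours, generators and 0-equations under all morphisms into $\tau$.

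We call the objects of $\Col(C_0)$ {\em types} and its 1-cells {\em terms}, so that the structural equations are built in. The {\em internal} terms are the morphisms of the categories $C_0(\omega)$.

\begin{definition}[Deflational theory]
A {\em deflational theory} $\T=(\mathcal L,E^0,E^1,\Theta,E^2)$ consists of:
\begin{itemize}
\item a signature $\mathcal L$ with 0-equations $E^0$,
\item a set $E^1$ of {\em 1-equations}, which are pairs of parallel terms of the same shape,
\item a set $\Theta$ of generating 2-cells between parallel terms of any shapes,
\item a set $E^2$ of equations between {\em 2-terms}, that is, formal composites of elements of $\Theta$ and 2-cells of $\Col(C_0)$.
\end{itemize}
The boundaries in $E^2$ need only match in each $\Col(D)$ in which $E^1$ holds. The theory is {\em internal} if its 1-equations are between internal terms.
\end{definition}
The condition on shapes is necessary for a model to exist, as $p$ is a functor. Terms of different shapes may be related by an invertible generating 2-cell.

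\begin{definition}[Model]
A {\em model} of $\T$ is an im-deflation $\cat Y$, a morphism from $C_0$ to its opindexed monoidal category and an interpretation of $\Theta$ by 2-cells of $\cat Y$, such that $E^1$ and $E^2$ hold. A {\em morphism of models} is a 2-functor preserving shapes, $\rf$, $\co$, $\varphi$ and the interpretations. An equation is {\em valid} if it holds in every model.
\end{definition}

Suppose that $C_0\to D$ makes $E^1$ true in $\Col(D)$. Freely adjoining $\Theta$ and imposing $E^2$ does not change the 1-cells of $\Col(D)$. We therefore obtain a model $\Col(D)[\Theta,E^2]$, whose operation $\varphi$ is inherited from $\Col(D)$. With Proposition~\ref{prop:collage}, this gives the following.

\begin{corollary}\label{cor:one-cells}
A 1-equation is valid if and only if it holds in $\Col(D)$ for every $C_0\to D$ that makes $E^1$ true.
\end{corollary}

\begin{proposition}[cf.~{\cite[Section~9.2]{lobski}}]\label{prop:free}
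Every internal theory $\T$ has an initial model $F(\T)$.
\end{proposition}
\begin{proof}
Let $C_{\T}$ be the quotient of $C_0$ by $E^1$, and put $F(\T)=\Col(C_{\T})[\Theta,E^2]$. For any model $\cat Y$, the morphism out of $C_0$ factors uniquely through $C_{\T}$. It extends uniquely to $\Col(C_{\T})$ by Proposition~\ref{prop:collage}, and then to $F(\T)$ by the interpretation of $\Theta$.
\end{proof}

A layout with $n=1$ admits no slides, so an equation of shape $l;\bar r$ is equivalent to a list of internal equations. The proposition thus also covers equations between opfibrational terms, between fibrational terms and between windows $\rf_f;u;\co_f$. It fails for the simplest layout with an inner variable.

\begin{example}\label{ex:nofree}
Take one layer, two colours $A,A'$ and the equation $[A]=[A']$. Its shape $\bar{!};!$ has a layout with one inner variable and no vertices, so the equation says that $A$ and $A'$ are connected. For each even $N\geq2$, the free monoidal category on the graph
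\[
A=A_0\to A_1\leftarrow A_2\to\dots\leftarrow A_N=A'
\]
gives a model in which every zigzag from $A$ to $A'$ has length at least $N$. Morphisms of models preserve zigzags, so no model maps to all of these.
\end{example}

\subsection{Resolutions}

From now on, each 1-equation $t=s$ is given with a layout and with chains in $C_0$ representing its sides. We denote these chains by $t$ and $s$ as well.

\begin{definition}[Resolution]\label{def:resolution}
Let $N\geq2$ be even. The {\em fence of length $N$} on $t=s$ consists of the following, where $x$ ranges over the inner variables and $v$ over the vertices:
\begin{itemize}
\item for $0<i<N$, new colours $x^i$ and new generators $v^i$ forming a chain parallel to $t$; we also write $x^0=t_x$, $v^0=t_v$, $x^N=s_x$ and $v^N=s_v$,
\item for $0\leq i,j\leq N$ with $i$ even and $|i-j|=1$, new generators $k^{ij}_x:x^i\to x^j$,
\item for the same $i$ and $j$, the internal {\em fence equations}
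\begin{equation}\label{eq:fence}
v^i;r_v(k^{ij})=l_v(k^{ij});v^j .
\end{equation}
\end{itemize}
Given a function $N$ from $E^1$ to the positive even numbers, the {\em resolution} $\T_N$ is the internal theory obtained by replacing each $\xi\in E^1$ with its fence of length $N(\xi)$.
\end{definition}

\begin{theorem}[Completeness]\label{thm:general}
Let $\T$ be any deflational theory. Each $F(\T_N)$ is a model of $\T$, and every model of $\T$ receives a morphism from one of them. Hence an equation between types, terms or 2-terms is valid if and only if it holds in every $F(\T_N)$. If $E^1$ is finite, constant functions $N$ suffice.
\end{theorem}
\begin{proof}
By~\eqref{eq:fence}, each $k^{ij}$ is a morphism of chains. So $t$ and $s$ are connected in $C_{\T_N}$, and $F(\T_N)$ is a model of $\T$.

Now take any model of $\T$. By Proposition~\ref{prop:collage} and Lemma~\ref{lma:chains}, the two sides of each 1-equation are joined there by a zigzag of chains. Padding with identities turns the zigzag into an interpretation of a fence of any sufficiently large even length. The model thus becomes a model of some $\T_N$, and Proposition~\ref{prop:free} supplies the morphism.
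\end{proof}

The theorem may be read as a rule with infinitely many premises: an equation follows from $\T$ if it is derivable in each resolution. If $\cat X$ is finitely presented and $\T$ is finite, equality in $F(\T_N)$ is recursively enumerable, uniformly in $\T$ and $N$. Validity is then a $\Pi^0_2$ property.

\section{Tame theories}\label{sec:tame}

Here we introduce a finitary rule and show that it is complete when the axioms have no circuits.

\subsection{Instances}

\begin{definition}[Instance]
Let $t=s$ be a 1-equation. Extend $C_0$ by a {\em generic chain} parallel to $t$, that is, by a new colour $x$ for each inner variable and a new generator $v$ for each vertex. Let $K$ be any term over this extension whose domain and codomain are types of the original signature. Substituting $t$ or $s$ for the generic chain gives parallel terms $K[t]$ and $K[s]$. We call $K[t]=K[s]$ an {\em instance} of $t=s$.

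An equation is {\em derivable} in $\T$ if it lies in the equivalence relation generated by the instances of the equations in $E^1$.
\end{definition}

Derivability is a congruence containing $E^1$. The context $K$ may also take the generic chain apart and reassemble it, provided no new colour reaches the boundary. For example, $u;\rf_f=u';\rf_f$ has the instance $f(u)=f(u')$. An equation between two combs has as instances the equations obtained by filling their holes.

\begin{lemma}[Soundness]\label{lma:sound}
Every derivable equation is valid.
\end{lemma}
\begin{proof}
Suppose $C_0\to D$ makes $t=s$ true, and let $D^{\to}$ be the fibrewise arrow category. By~\eqref{eq:chainmap}, a morphism of chains $\gamma\to\gamma'$ in $D$ is the same as a chain in $D^{\to}$ whose boundary objects are identities. It therefore induces a morphism from the generic extension of $C_0$ to $D^{\to}$ that sends the original types to identities. The image of a chain representing $K$ is a morphism of chains from $K[\gamma]$ to $K[\gamma']$. So a zigzag from $t$ to $s$ yields one from $K[t]$ to $K[s]$. We conclude by Lemma~\ref{lma:chains} and Corollary~\ref{cor:one-cells}.
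\end{proof}

\subsection{Tame shapes}

\begin{definition}[Tame and wild shapes]\label{def:tame}
Two ports of a layout are {\em partners} if they are occurrences of the same variable, one an input port and the other an output port. The {\em core} is the largest set $U$ of vertices such that every port of a vertex in $U$ has a partner at a vertex in $U$. A {\em circuit} is a nonempty cyclic sequence
\[
p_1,q_1,p_2,q_2,\dots,p_d,q_d
\]
of ports of core vertices, in which $p_j$ and $q_j$ are distinct ports of one vertex, and $q_j$ is a partner of $p_{j+1}$.

A shape is {\em tame} if it has a layout with no circuit, and {\em wild} otherwise. A theory is tame if all its 1-equations have tame shapes. For these we always choose layouts with no circuit.
\end{definition}

A linear layout is a multigraph whose edges are the inner variables, and it has no circuit exactly when this multigraph is a forest. Thus internal terms, windows, cowindows $\co_f;u;\rf_f$ and combs all have tame shapes. So does $[A]$. The evident layout of the bubble $\bar m;m$ has a circuit.

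We compute the core as follows. Let $V_0=V$ be the set of all vertices, and let $V_{d+1}$ consist of the vertices all of whose ports have a partner at a vertex in $V_d$. The sequence decreases, and $V_{|V|}$ is the core.

\subsection{Finitary completeness}

Fix a tame theory $\T$. For each 1-equation $\xi$, with vertex set $V$ and port set $P$, choose an even number
\begin{equation}\label{eq:bound}
N(\xi)\geq 2|V|+|P|+2 .
\end{equation}
We write $N$ for $N(\xi)$ when the equation is understood. We shall show that the fences create no linear equations other than the derivable ones.

Call the colours and generators added by the fences, and their images under morphisms of $\cat X$, {\em new}, and the others {\em old}. No 0-equation mentions a new colour. The monoid of objects in each fibre of $C_{\T_N}$ is therefore the free product of the old one with a free monoid. In particular, the occurrences of new colours in an object are well defined, and we may substitute for each of them separately. A morphism is a list of {\em slices} $\id\otimes g\otimes\id$, with $g$ a generator, modulo interchange and the fence equations.

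Fix a linear layout. A {\em diagram} is a chain for this layout in $C_{\T_N}$, between old types, whose morphisms are written as lists of slices. By Lemma~\ref{lma:chains}, two diagrams represent the same 1-cell if and only if they are related by a sequence of the following reversible moves:
\begin{itemize}
\item[(M1)] interchanging two adjacent independent slices,
\item[(M2)] sliding one slice across an inner variable,
\item[(M3)] replacing one side of a fence equation by the other, under a morphism of $\cat X$ and in any context.
\end{itemize}
By linearity, (M2) removes one slice from the start of one list and appends one slice to another.

Follow an occurrence of a new colour through the slices and across the inner variables. Linearity ensures that it is neither copied nor discarded. It cannot reach the boundary or an old generator. It thus traces out a {\em wire} from an output of a new generator to an input of a new generator. The {\em graph} of the diagram has the occurrences of new generators as nodes and these wires as edges. Moves (M1) and (M2) do not change the graph.

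Each component of the graph belongs to the fence of a single equation. Its nodes are {\em $v$-nodes} $v^i$, said to have {\em height} $i$, and {\em $k$-nodes}. Here we suppress the morphisms of $\cat X$ from the notation. We call the nodes $k^{01}_x$ {\em left anchors} and the nodes $k^{N,N-1}_x$ {\em right anchors}. An anchor has one wire, and every other $k$-node has two.

\begin{lemma}\label{lma:anchors}
No component contains both a left and a right anchor.
\end{lemma}
\begin{proof}
A $k$-node goes from an even index to an odd one, so no two $k$-nodes are adjacent. Hence the wire at a port of $v^i$ either meets an anchor, in which case $i\in\{1,N-1\}$, or leads to a partner port of a $v$-node of height $i-1$, $i$ or $i+1$. In the latter case it does so directly or through one $k$-node. Induction on $d$ now shows that if $v^i$ is a node and $d<i<N-d$, then $v\in V_d$. In particular, $v$ lies in the core whenever $|V|<i<N-|V|$.

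Suppose a simple path joins a left anchor to a right one. The heights of its $v$-nodes run from $1$ to $N-1$ in steps of at most one. So it has a segment whose $v$-nodes all have heights strictly between $|V|$ and $N-|V|$, and which attains each of these heights. By~\eqref{eq:bound}, the segment has more than $|P|$ such nodes, and two of them are entered through the same port of the layout. The path leaves each node through a port other than the one it entered by. The ports visited between these two entries therefore form a circuit, a contradiction.
\end{proof}

A {\em labelling} of a diagram marks each node as {\em left} or {\em right}, so that adjacent nodes agree and each anchor is marked according to its name. Labellings exist by Lemma~\ref{lma:anchors}. The {\em value} of a labelled diagram is the term obtained as follows. On left components, replace each wire $x^i$ with $t_x$, each node $v^i$ with $t_v$ and each $k$-node with an identity. On right components, do the same with $s$. The condition on anchors makes the result a well-typed chain in $C_0$.

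\begin{lemma}\label{lma:labellings}
The values of two labellings of the same diagram are derivably equal.
\end{lemma}
\begin{proof}
It suffices to treat labellings that differ on one component, which then has no anchors. Evaluate all other components. In the remaining one, replace $x^i$ with $x$, $v^i$ with $v$ and each $k$-node with an identity. This gives a term $K$ over the generic extension, with old domain and codomain. The two values are $K[t]$ and $K[s]$.
\end{proof}

\begin{lemma}\label{lma:moves}
Two diagrams related by a move have labellings with the same value.
\end{lemma}
\begin{proof}
For (M1) and (M2), use the same labelling of the common graph. The evaluated chains are then equal or differ by a slide.

For (M3), suppose first that $0<i,j<N$ in~\eqref{eq:fence}. Both sides are connected graphs without anchors, and they have the same external wires. Take a labelling of one diagram, keep it outside the replaced part, and give the inserted nodes the label of the removed ones. Both sides evaluate to $t_v$, or both to $s_v$.

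Next let $(i,j)=(0,1)$, so that the equation reads $t_v;r_v(k^{01})=l_v(k^{01});v^1$. Take a labelling of the diagram containing the left-hand side. Every wire leaving that side starts at a left anchor, and no wire enters it. We therefore obtain a labelling of the other diagram by marking all inserted nodes as left and keeping the remaining labels. Both sides evaluate to $t_v$. The case $(i,j)=(N,N-1)$ is symmetric.
\end{proof}

\begin{theorem}[Finitary completeness]\label{thm:tame}
Let $\T$ be a tame theory over any category of layers, and let $N$ satisfy~\eqref{eq:bound}. For a 1-equation of linear shape, the following are equivalent:
\begin{enumerate}
\item it is derivable,
\item it is valid,
\item it holds in $F(\T_N)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lma:sound} gives (1)$\Rightarrow$(2), and Theorem~\ref{thm:general} gives (2)$\Rightarrow$(3). Assume (3). Represent the two sides by diagrams for one linear layout, using no new symbols. Each side is then the value of its diagram. The diagrams are related by a sequence of moves. By Lemmas~\ref{lma:labellings} and~\ref{lma:moves}, all values of all diagrams in the sequence are derivably equal.
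\end{proof}

\section{Wild theories}\label{sec:wild}

Here we show that neither hypothesis of Theorem~\ref{thm:tame} can be dropped. Throughout the section there is one layer.

\begin{definition}[Machine]
A {\em machine} consists of an alphabet $\Gamma$, rewrite rules $u\to u'$ between nonempty words, each with a weight $\delta\in\{0,1\}$, a set of words called {\em configurations}, and an initial configuration $w_0$. We require that the configurations be closed under applying rules in either direction, and that each admit at most one forward step. We write $\mu(w)\in\mathbb N\cup\{\infty\}$ for the total weight of the run from $w$.
\end{definition}

Post's encoding~\cite{post} turns a deterministic Turing machine into a finite machine in this sense. Given an index of a recursively enumerable set, take a Turing machine that lists the set without repetitions, and give weight $1$ to the steps announcing a new element. Since being infinite is a $\Pi^0_2$-complete property of indices~\cite{soare}, the condition $\mu(w_0)=\infty$ is $\Pi^0_2$-hard.

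\subsection{Plugs}

Fix a layout with a circuit, and let $p_1,q_1,\dots,p_d,q_d$ be a shortest circuit. The $q_j$ are distinct, as a repetition would cut out a shorter one. We may thus choose, for each port $p$ of a core vertex, a partner $\pi(p)$ at a core vertex in such a way that $\pi(q_j)=p_{j+1}$. Let $v_0$ be the vertex of $q_1$. We consider chains all of whose boundary objects are $I$.

\begin{definition}[Plugging]
Let $\gamma$ be such a chain, and let $p$ be a port of the variable $x$. A {\em plug} for $p$ is a morphism $I\to\gamma_x$ if $p$ is an input port, and a morphism $\gamma_x\to I$ if $p$ is an output port. A {\em plugging} $\sigma$ of $\gamma$ chooses a plug $\sigma_p$ for every port of a core vertex. It determines:
\begin{itemize}
\item the scalar $\beta(\gamma,\sigma)$, obtained from $\gamma_{v_0}$ by plugging all its ports,
\item the plugging $\Phi_\gamma\sigma$, whose plug for $p$ is obtained from $\gamma_v$, where $v$ is the vertex of $\pi(p)$, by plugging all ports except $\pi(p)$.
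\end{itemize}
\end{definition}
No symmetry is needed for these composites. A scalar $e$ acts on a plug unambiguously, since $e\otimes\sigma_p=\sigma_p\otimes e$, and we write $e\sigma_p$ for the result. Scalar factors of plugs can be pulled out of $\beta$ and of each component of $\Phi$.

Say that $\gamma$ {\em absorbs} a scalar $c$ if there is a $d\geq0$ such that
\[
\beta(\gamma,\Phi_\gamma^d\sigma)\,c=\beta(\gamma,\Phi_\gamma^d\sigma)\qquad\text{for all pluggings }\sigma .
\]

\begin{lemma}\label{lma:absorb}
Connected chains absorb the same scalars.
\end{lemma}
\begin{proof}
Consider a slide $\gamma\to\gamma'$ of $k:Y\to Y'$ across $x$. It is given by morphisms $g_v$ that carry $Y$ at the output ports of $x$ and $Y'$ at its input ports. Namely, $\gamma_v$ is $g_v$ precomposed with $k$ at the input ports of $x$, and $\gamma'_v$ is $g_v$ postcomposed with $k$ at the output ports of $x$. The formulas defining $\beta$ and $\Phi$ also make sense for $g$.

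Let $\alpha$ be the operation of composing the plugs for the input ports of $x$ with $k$. Let $\alpha'$ do the same for the output ports. The two operations commute, and
\[
\beta(\gamma,\sigma)=\beta(g,\alpha\sigma),\quad \beta(\gamma',\sigma')=\beta(g,\alpha'\sigma'),\quad
\Phi_\gamma\sigma=\alpha'\Phi_g\alpha\sigma,\quad \Phi_{\gamma'}\sigma'=\alpha\Phi_g\alpha'\sigma' .
\]
For a plugging $\sigma$ of $\gamma$, the family $\sigma'=\alpha\Phi_g\alpha\sigma$ is a plugging of $\gamma'$, and
\[
\alpha\Phi_\gamma^{d+1}\sigma=(\alpha\alpha'\Phi_g)^{d+1}\alpha\sigma=\alpha'\Phi_{\gamma'}^d\sigma' .
\]
Hence $\beta(\gamma,\Phi_\gamma^{d+1}\sigma)=\beta(\gamma',\Phi_{\gamma'}^d\sigma')$, so $\gamma$ absorbs every scalar that $\gamma'$ does. Exchanging the roles of $\alpha$ and $\alpha'$ gives the converse.
\end{proof}

\subsection{The dichotomy}

Given a machine $\mathcal M$, we define a theory $\T^{\mathcal M}$ with no 0-equations or generating 2-cells. Its signature consists of:
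\begin{itemize}
\item two disjoint generic chains $t$ and $s$ for the fixed layout,
\item generators $\sigma_p$ forming a plugging of $t$,
\item two scalars $e$ and $c$,
\item a further colour $W$, with a generator $W\to W$ for each letter of $\Gamma$.
\end{itemize}
Words over $\Gamma$ are read as composites. The 1-equations are
\begin{equation}\label{eq:wild-theory}
t=s,\qquad s_{v_0}\otimes c=s_{v_0},\qquad (\Phi_t\sigma)_p=e\sigma_p,\qquad u=u'\otimes e^\delta,
\end{equation}
for all ports $p$ of core vertices and all rules $u\to u'$ with weight $\delta$. Only the first is not internal. Put $b=\beta(t,\sigma)$, and for $n\geq0$ let $\chi_n$ be the internal equation
\[
w_0\otimes(e^nbc)=w_0\otimes(e^nb).
\]

\begin{lemma}\label{lma:wild-valid}
Every model of $\T^{\mathcal M}$ satisfies some $\chi_n$. If $\mu(w_0)=\infty$, then $\chi_0$ is valid.
\end{lemma}
\begin{proof}
In any model, $s$ absorbs $c$ with $d=0$. Since $t$ and $s$ are connected, $t$ absorbs $c$ with some exponent $d$. By the third equation in~\eqref{eq:wild-theory} and induction, each plug of $\Phi_t^d\sigma$ is the corresponding $\sigma_p$ times a power of $e$. So $\beta(t,\Phi_t^d\sigma)=e^nb$ for some $n$, and $e^nbc=e^nb$. This gives $\chi_n$. If $\mu(w_0)=\infty$, running the machine yields $w_0=w\otimes e^n$ for some $w$, and $\chi_0$ follows.
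\end{proof}

\begin{lemma}\label{lma:wild-invalid}
If $\mu(w_0)$ is finite, then no $\chi_n$ is valid.
\end{lemma}
\begin{proof}
Put $L=\mu(w_0)+n+1$ and choose an even $N>L$. Let $D$ be the monoidal category presented by the internal equations in~\eqref{eq:wild-theory} together with the fence of length $N$ on $t=s$. It gives a model. Its morphisms are planar string diagrams~\cite{joyal-street} modulo these equations. In this proof, the generators $v^0=t_v$ and $v^N=s_v$ count as $v$-nodes too.

Say that a port $p$ {\em calls} the ports of the vertex of $\pi(p)$ other than $\pi(p)$. These index the plugs occurring in $(\Phi_t\sigma)_p$. The plug $\sigma_p$ is {\em live} if $p$ starts an infinite sequence of calls. Thus $\sigma_p$ is live exactly when $(\Phi_t\sigma)_p$ contains a live plug. The circuit shows that $\sigma_{q_1}$ is live.

Consider the string diagrams $W\to W$ with the following properties:
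\begin{itemize}
\item[(i)] $c$ does not occur, and the wire $W$ carries a configuration $w$,
\item[(ii)] the $v$-nodes, $k$-nodes and plugs form a connected graph that contains a live plug,
\item[(iii)] the number of $v$-nodes, the number of occurrences of $e$ and $\mu(w)$ add up to $L$.
\end{itemize}
The diagram $w_0\otimes(e^nb)$ is of this kind. We claim that the class is closed under applying the equations in either direction.

Suppose such a diagram has a $v$-node. By (ii), some plug is joined to a $v$-node of height at most $1$. As in Lemma~\ref{lma:anchors}, the heights of consecutive $v$-nodes on a path differ by at most one. There are at most $L$ such nodes, so all heights are at most $L<N$. Hence $s_{v_0}$ does not occur, and the equation $s_{v_0}\otimes c=s_{v_0}$ cannot be applied in either direction.

The two sides of a fence equation are connected, have the same external wires, and contain one $v$-node and no plug. The equation $(\Phi_t\sigma)_p=e\sigma_p$ trades one $v$-node for one $e$. It preserves connectedness and the presence of a live plug. A machine equation replaces $w$ with a configuration, and compensates the change in $\mu(w)$ by a change in the number of occurrences of $e$. This proves the claim.

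By (i), the diagram $w_0\otimes(e^nbc)$ is not in the class. So $\chi_n$ fails in $D$.
\end{proof}

For a shape $z$, a {\em $z$-theory} is a theory each of whose 1-equations is internal or has shape $z$.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
For a shape $z$ over one layer, the following are equivalent:
\begin{enumerate}
\item $z$ is tame,
\item in every $z$-theory, every valid linear equation is derivable,
\item every $z$-theory has a model in which exactly the valid linear equations hold,
\item in every $z$-theory, each valid linear equation follows from finitely many of the 1-equations,
\item validity of linear equations in finite $z$-theories is recursively enumerable.
\end{enumerate}
If $z$ is wild, the problem in~(5) is $\Pi^0_2$-complete. This remains so for internal conclusions and theories with only one non-internal equation.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:tame}, (1) implies (2) and (3). Derivations are finite and can be enumerated, so (2) implies (4) and (5). Now let $z$ be wild, and form the theories $\T^{\mathcal M}$ from any layout of $z$. Lemmas~\ref{lma:wild-valid} and~\ref{lma:wild-invalid} have three consequences.

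First, if $\mu(w_0)$ is finite, each model satisfies some $\chi_n$ although none is valid. So (3) fails.

Second, take the alphabet $\{w_0,w_1,\dots\}$, the one-letter words as configurations, and the rules $w_i\to w_{i+1}$ with weight $1$. Then $\chi_0$ is valid, but it is no longer so when only finitely many rules are kept. So (4) fails.

Third, for a finite machine, $\chi_0$ is valid if and only if $\mu(w_0)=\infty$. The problem in (5) is thus $\Pi^0_2$-hard, and so it is not recursively enumerable. It belongs to $\Pi^0_2$ by Theorem~\ref{thm:general}.
\end{proof}

The negative half of the proof uses just one layout with a circuit. It follows that either all layouts of $z$ have a circuit or none does. Tameness can therefore be read off any layout, and the bubble is wild.

\subsection{Non-linear conclusions}

With copying, a term of fixed shape can encode a zigzag of any length. This defeats finitary reasoning even for the tame equation of Example~\ref{ex:nofree}.

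\begin{proposition}\label{prop:nonlinear}
There is a shape $z'$ such that validity of equations of shape $z'$ is $\Pi^0_2$-complete for finite theories whose only non-internal 1-equation is $[A]=[A']$.
\end{proposition}
\begin{proof}
Let $z'=\overline{\mathrm{pr}}_1;l;\bar r;\mathrm{pr}_2$, where $l=(x_2,x_1x_2)$, $r=(x_1,x_1x_2)$ and the $\mathrm{pr}_i$ are the binary projections. By the co-Yoneda lemma, the 1-cells $A\to A$ of this shape are the connected components of the following category. Its objects are {\em pairs}
\[
g:Y\to Z,\qquad h:AY\to ZA .
\]
Its morphisms consist of $k:Y\to Y'$ and $k':Z\to Z'$ with $g;k'=k;g'$ and $h;(k'\otimes A)=(A\otimes k);h'$.

Given a finite machine, take the colours $\Gamma\sqcup\{A,A'\}$ and one scalar $c$. The 0-equations are $u=u'A^\delta$ for each rule and $Aa=aA$ for each $a\in\Gamma$. The 1-equations are
\[
[A]=[A'],\qquad \id_{A'}\otimes c=\id_{A'},\qquad \id_A\otimes c=c\otimes\id_A .
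\]
We show that the equation $(\id_{w_0},\id_{Aw_0})=(c\otimes\id_{w_0},\id_{Aw_0})$ is valid if and only if $\mu(w_0)=\infty$. With Theorem~\ref{thm:general}, this proves the proposition.

Suppose $\mu(w_0)=\infty$. Let $J_N$ be the poset on $\{0,\dots,N\}$ in which each even number lies below its neighbours. In any model there is, for some even $N\geq2$, a functor from $J_N$ to the layer with $0\mapsto A$ and $N\mapsto A'$. Write $w_0=A^Nw$ with $w\in\Gamma^*$.

A monotone map $\theta:J_{2N}\to J_N$ with $\theta(0)=\theta(2N)=0$ gives a zigzag
\[
A=Y_0\to Z_1\leftarrow Y_1\to\dots\to Z_N\leftarrow Y_N=A .
\]
Put $Y=Y_1\cdots Y_Nw$ and $Z=Z_1\cdots Z_Nw$. Let $g_\theta$ be the product of the maps $Y_i\to Z_i$ with $\id_w$. Let $h_\theta$ be the product of the maps $Y_{i-1}\to Z_i$ with $\id_{Aw}$, which has the required type since $Aw=wA$. Let $g^c_\theta$ be $g_\theta$ with $c$ inserted after the factor numbered $N/2$.

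If $\theta\leq\theta'$, there are morphisms $(g_\theta,h_\theta)\to(g_{\theta'},h_{\theta'})$ and $(g^c_\theta,h_\theta)\to(g^c_{\theta'},h_{\theta'})$. The maps $\theta_j(i)=\min(i,2N-i,j)$ for $0\leq j\leq N$ are monotone, and consecutive ones are comparable. For $\theta_0$, the two pairs are the two sides of our equation. For $\theta_N$ we have $Y_{N/2}=A'$, so the two pairs coincide. The equation is therefore valid.

Now suppose $\mu(w_0)=L<\infty$. Let $M$ be the monoid presented by $\Gamma\cup\{A\}$ and the 0-equations. Any word equal to $w_0$ in $M$ consists of a configuration $w$ interspersed with $L-\mu(w)$ letters $A$. Hence $w_0\notin A^{L+1}M$.

Replace $[A]=[A']$ with a fence $A=A_0\to A_1\leftarrow\dots\leftarrow A_N=A'$, where $N>2L+1$ is even, and consider the presented model. Sending each $A_i$ to $A$ defines a homomorphism $\rho$ from its objects to $M$, which is constant on connected components.

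Let $(g,h)$ be any pair with $\rho(Y)=\rho(Z)=w_0$. We claim that $A_N$ occurs in neither $Y$ nor $Z$. Since $A$ is central in $M$, each of them has at most $L$ letters from $A_1,\dots,A_N$. So some $A_j$ with $0<j<N$ occurs in neither. No generator consumes $A_j$ if $j$ is odd, and none produces it if $j$ is even. It therefore occurs at no stage of $g$ or $h$. Consequently, the letters $A_i$ with $i>j$ run through $g$ and $h$ as unbroken wires, with indices staying above $j$.

Suppose there is such a letter. Let $Y^-$ and $Z^-$ be the prefixes of $Y$ and $Z$ before the first one. Cutting along the first such wire in $g$ and in $h$ gives morphisms $Y^-\to Z^-$ and $AY^-\to Z^-$. Then $\rho(Y^-)=A\rho(Y^-)$, so $w_0\in A^{L+1}M$. This contradiction proves the claim.

If the domain of a morphism does not contain $A_N$, then no stage of it does. The number $\#$ of occurrences of $c$ is thus well defined and additive on such morphisms. By the claim, $\#g-\#h$ is constant on the connected components containing the two sides of our equation. It equals $0$ on one side and $1$ on the other, so the equation fails.
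\end{proof}

\section{Discussion and future work}\label{sec:discussion}

We have extended completeness from internal equations to arbitrary ones, and found that the geometry of the tubes decides whether finitary reasoning suffices. Axioms about cowindows and combs can be used with the instance rule without losing any linear consequence. Axioms about a bubble cannot be captured by any effective calculus.

\subsection{Related work}

\paragraph{Layered theories.} The syntax, the zigzag 2-category, deflations and their description as collages are due to Lobski~\cite{lobski} and Lobski and Zanasi~\cite{lz1,lz2}. Our comparison in Remark~\ref{rem:strict} is with the definitions in the thesis.

\paragraph{Internal string diagrams and optics.} Tube diagrams originate with Bartlett, Douglas, Schommer-Pries and Vicary~\cite{bdsv}. Their profunctor semantics has been developed by Rom\'an~\cite{roman}, Hu and Vicary~\cite{hu-vicary}, and Braithwaite and Rom\'an~\cite{braithwaite-roman}. Boisseau, Nester and Rom\'an~\cite{cornering} present the optics of a monoidal category through its free cornering. Hefford and Comfort~\cite{hefford-comfort} compare sliding with equality under all fillings of a comb, and their passage from the former to the latter is the prototype of Lemma~\ref{lma:sound}. These works concern equality in a given category, whereas we ask what follows when equations between coend elements are taken as axioms.

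\paragraph{Free adjoints.} Dawson, Par\'e and Pronk~\cite{dpp1,dpp2} construct free adjoints and show that equality of the resulting 2-cells can be undecidable. Theirs is a word problem, while validity for wild shapes is not even recursively enumerable. Our use of ``fence'' is the order-theoretic one and differs from theirs.

\paragraph{Sources of the techniques.} The instance rule is modelled on the elimination rule for existential types of Mitchell and Plotkin~\cite{mitchell-plotkin}. The operator $\Phi$ is the message update of Pearl's belief propagation~\cite{pearl}. Lemma~\ref{lma:absorb} adapts the passage from strong shift equivalence to shift equivalence in the work of Williams~\cite{williams}.

\subsection{Further theoretical developments}

We leave three questions open. First, Theorem~\ref{thm:general} covers 2-equations, but we have not shown that those of a tame theory admit a finitary calculus. Second, Theorem~\ref{thm:tame} holds over any category of layers, while its converse is proved for one layer. Distinct functor boundaries might prevent a circuit from being iterated, which would allow further shapes. Third, we do not know exactly which theories have an initial model.

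\end{document}
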